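\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools,lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{con}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal F}

\begin{document}

\title{Taut foliations from transverse rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact oriented 3-manifold bounded by a torus. Delman and Roberts proved that a \emph{double-diamond taut} sutured manifold decomposition of $M$, subject to a condition on sink disks, gives co-oriented taut foliations strongly realizing every boundary slope but one. We give a short proof that uses neither branched surfaces nor laminations. A foliation obtained from Gabai's theorem is cut and reglued along a transverse rectangle, and a collar defined by an explicit 1-form is attached. The condition on sink disks is not needed. We also show, by an example in the trefoil exterior, that a sign condition which Delman and Roberts use, and state as a consequence of their definition, must be taken as part of it.
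\end{abstract}

\maketitle

\section{Introduction}

A closed oriented 3-manifold with a co-oriented taut foliation has infinite fundamental group \cite{Novikov} and is not an L-space \cite{OS,Bowden,KR}. The L-space conjecture \cite{BGW,Juhasz} predicts that, conversely, an irreducible rational homology sphere has such a foliation unless it is an L-space. Dehn filling provides a natural test, and we begin with the terminology used there. Throughout, $M$ is a compact, connected, oriented 3-manifold whose boundary is a torus.

\begin{definition}[\cite{BC}]
A slope on $\partial M$, rational or not, is \emph{strongly realized} by a foliation of $M$ if the foliation is transverse to $\partial M$ and meets it in a linear foliation of that slope.
\end{definition}

When the slope is rational and the foliation is taut, adding meridian disks gives a taut foliation of the filled manifold.

\begin{definition}[\cite{DR1}]
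A knot is \emph{persistently foliar} if every slope other than its meridian is strongly realized by a co-oriented taut foliation of its exterior.
\end{definition}

\begin{con}[\cite{DR}]
The persistently foliar knots in an L-space are exactly those for which no non-trivial surgery is reducible or an L-space.
\end{con}

Known examples include fibered knots with fractional Dehn twist coefficient zero \cite{Roberts,DR1}, knots with suitably twisted diagrams \cite{Santoro}, and $(1,1)$ knots that are not L-space knots \cite{Lyu}. In \cite{DR}, Delman and Roberts gave a criterion that can be read from a norm minimizing surface $R$ and one further decomposing surface $S$. They call it \emph{double-diamond tautness} (Definition~\ref{def:dd}), and it singles out a slope $\nu$. Our purpose is to give a simpler proof of their main theorem \cite[Corollary 5.11]{DR}, in the following form.

\medskip
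\noindent\textbf{Corollary \ref{cor:main}.} \emph{Suppose that $S$ is a double-diamond taut decomposing surface for $(M|_R,\partial M|_{\partial R})$, with distinguished meridian $\nu$. Then every slope other than $\nu$ is strongly realized by a co-oriented taut foliation of $M$. If $M$ is the exterior of a knot $\kappa$ in an L-space, then $\kappa$ is persistently foliar.}
\medskip

Two comments on the hypotheses are needed. First, \cite{DR} assumes that an associated branched surface has no sink disk disjoint from $\partial M$, and we do not. Second, the construction in \cite{DR} requires certain arcs of $\partial S$ to have the same sign, which is asserted there to follow from the definition. It does not follow, and without it the theorem fails for the trefoil (Remark~\ref{rem:trefoil}). We therefore include this condition, slightly weakened, in the definition.

The proof in \cite{DR} adds a boundary parallel torus to $R\cup S$ and smooths the union to a branched surface. Li's theorem \cite{Li} gives a lamination carried by it. Two further results, quoted from a separate preprint, extend the lamination over the complementary regions and adjust its holonomy. The arguments of \cite{Santoro,Lyu} also pass through branched surfaces.

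We work with foliations throughout. The only deep input is Gabai's existence theorem for foliations of taut sutured manifolds, which \cite{DR} also uses. The double diamond gives a foliation of $M$ with a transverse rectangle whose two sides wind around $\partial M$ in opposite senses. Cutting along this rectangle and regluing produces a boundary foliation with exactly four circle leaves. One formula, \eqref{eq:omega}, then joins that boundary foliation to a linear foliation of any slope other than $\nu$. The only property required of the holonomy around these circles is that it attract or repel, so no holonomy has to be adjusted.

Several ingredients are borrowed. The spiraling construction in Theorem~\ref{thm:rectangle} is Gabai's \cite{Gabai1}, as is regluing along a transverse rectangle \cite{Gabai3}; see also \cite{Miller}. Our regluing takes the place of the reversal of a sector in \cite{DR}. The collar is an explicit version of the filling of a cusped region by a stack of saddles \cite{Gabai1,Gabai3}, the device behind the last step of \cite{DR}. The idea that twisting in both senses should give all slopes but one appears in \cite{Roberts,DL}. Boundary foliations with Reeb annuli also occur in recent work of Massoni and Zung \cite{MZ}.

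Sections \ref{sec:fol} and \ref{sec:sut} contain the background on foliations and sutured manifolds. Section~\ref{sec:mod} contains the proof. In Section~\ref{sec:sum} we check that the sign condition holds in the application made in \cite{DR}.

\medskip
\noindent\textbf{Corollary \ref{cor:plumb}.} \emph{A knot in $S^3$ is persistently foliar if it has a minimal genus Seifert surface obtained by plumbing on an unknotted annulus with $2m\geq4$ half-twists.}
\medskip

\section{Foliations and transverse rectangles}\label{sec:fol}

Our foliations are topological, co-oriented, and of codimension one. By \cite{Calegari}, they can be isotoped to have smooth leaves and a continuous tangent plane field. A foliation $\F$ of $M$ is always transverse to $\partial M$, and $\partial\F$ denotes its restriction to $\partial M$. Transversals are oriented by the co-orientation. A leaf of $\F$ is \emph{closed} if it is compact and has no boundary. We write $I=[0,1]$.

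\begin{definition}
A foliation is \emph{taut} if every leaf meets a closed transversal. A \emph{barrier} is a nonempty finite union of closed leaves which is the frontier of a compact region of $M$ and is co-oriented into that region.
\end{definition}

A transversal that crosses a barrier cannot return. The following is the usual dead-end argument \cite{Novikov,Goodman}.

\begin{lemma}\label{lem:taut}
If $\partial\F$ is linear and $\F$ has no barrier, then $\F$ is taut.
\end{lemma}

\begin{proof}
Suppose a leaf $L$ meets no closed transversal. Let $U$ be the set of terminal points of transversals that begin on $L$. Then $U$ is an open union of leaves, it does not contain $L$, and no transversal leaves it. Hence the frontier of $U$ meets each flow box in at most one plaque. It is therefore a finite union of compact leaves, including $L$, co-oriented into $U$. No closed transversal meets this frontier, whereas every leaf of $\partial\F$ meets one. So the frontier is disjoint from $\partial M$, and is a barrier.
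\end{proof}

Let $F$ be a compact connected surface with nonempty boundary. A \emph{foliated $I$-bundle} over $F$ is a foliation of $F\times I$ transverse to the fibers and tangent to $F\times\partial I$. It is specified by its holonomy, an arbitrary homomorphism $\pi_1F\to\mathrm{Homeo}_+(I)$. Since $\pi_1F$ is free, we have two standard facts.
\begin{enumerate}
\item[(B1)] The holonomy can be prescribed arbitrarily on all but one of the boundary circles of $F$.
\item[(B2)] Given an essential loop in $F$, the bundle can be chosen so that the holonomy of this loop moves some point upward.
\end{enumerate}
For (B2), take a faithful action of $\pi_1F$ on $I$, and conjugate by a reflection if necessary.

\begin{definition}
A \emph{transverse rectangle} for $\F$ is an embedded square $V=I\times I$ in $M$ such that each $I\times\{s\}$ lies in a leaf, each $\{\xi\}\times I$ is a transversal, and $V\cap\partial M=v_0\cup v_1$, where $v_i=\{i\}\times I$. We write $v_i(s)$ for the point of $v_i$ at \emph{height} $s$.

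Let $V^-$ and $V^+$ be the two faces of $V$, and let $h\in\mathrm{Homeo}_+(I)$. To \emph{shear} $\F$ along $V$ by $h$ is to cut along $V$ and glue $(\xi,s)\in V^-$ to $(\xi,h(s))\in V^+$.
\end{definition}

Since $h$ is isotopic to the identity, the result is again a foliation of $M$. Every leaf that meets $V$ meets $\partial M$, both before and after shearing. Thus \emph{shearing changes neither the closed leaves nor the barriers}.

\section{Sutured manifold decompositions}\label{sec:sut}

We use the terminology of \cite{Gabai1} for sutured manifolds, tautness, and decompositions, and we need two results of Gabai.

\begin{theorem}[{\cite[Theorems 4.2 and 5.1]{Gabai1}}]\label{thm:gabai}
Let $(X,\gamma)$ be a taut sutured manifold such that $\gamma$ consists of annuli and meets every component of $X$. Then $X$ has a co-oriented foliation that is tangent to $R_\pm(\gamma)$, with matching co-orientation, and meets each annulus of $\gamma$ transversely in a suspension of a homeomorphism of $I$. Every leaf meets either a closed transversal or a transversal from $R_-(\gamma)$ to $R_+(\gamma)$.
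\end{theorem}

\begin{lemma}[{\cite[Lemma 3.5]{Gabai1}, \cite[Lemma 0.4]{Gabai2}}]\label{lem:gabai}
Suppose that every component of $(X,\gamma)$ has an annular suture. If some decomposition of $(X,\gamma)$ yields a taut sutured manifold, then $(X,\gamma)$ is taut.
\end{lemma}

\begin{notation}
As in \cite{DR}, $X|_A$ denotes $X$ cut along $A$. Let $R\subset M$ be a connected, properly embedded, co-oriented surface whose boundary is a single essential circle, and suppose that
$$(N,\gamma)=(M|_R,\partial M|_{\partial R})$$
is taut. In particular, $R$ is incompressible. The co-orientation points into $N$ along the copy $R_-$ of $R$, and out of $N$ along the copy $R_+$. We consider decompositions
$$(N,\gamma)\overset{S}{\rightsquigarrow}(N',\gamma')$$
in which, as in \cite[Definition 4.4]{DR}, every arc and circle of $S\cap R_\pm$ is essential in $R_\pm$. The arcs of $S\cap\gamma$ are called \emph{transition arcs}. We identify curves in $R_\pm$ with their images in $R$.
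\end{notation}

\begin{definition}
Let $b$ be a component of $S\cap R_\pm$. Cutting along $S$ creates a corner on each side of $b$. One corner is smoothed, and the other becomes part of $\gamma'$. The side of $b$ in $R_\pm$ with the smoothed corner is its \emph{front}, and the other side is its \emph{back}.
\end{definition}

In the language of \cite{DR}, the cusp direction along $b$ points toward the front.

\section{Modifying foliations along a rectangle}\label{sec:mod}

\begin{definition}[after {\cite[Definitions 5.8 and 5.9]{DR}}]\label{def:dd}
Suppose $\partial S$ contains consecutive arcs $\sigma*\alpha_-*\tau*\alpha_+$, where $\alpha_\pm\subset R_\pm$ and $\sigma,\tau$ are transition arcs. Call $S$ \emph{double-diamond taut} if the following conditions hold.
\begin{enumerate}
\item[(1)] The sutured manifold $(N',\gamma')$ is taut, and the component of $S$ containing $\tau$ is not a product disk.
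\item[(2)] In $R$, the arcs $\alpha_-$ and $\alpha_+$ cut off a rectangle $\Delta$ that lies behind both of them and meets no other arc or circle of $S\cap R_\pm$. One of the two sides of $\Delta$ in $\partial R$, call it $\upsilon$, joins the endpoints of $\tau$.
\item[(3)] Orient $\partial R$ so that $\upsilon$ runs from $\alpha_-$ to $\alpha_+$. Let $p_1$ and $p_2$ be the endpoints of $\sigma$ on $R_-$ and $R_+$, respectively. Then either
\begin{enumerate}
\item[(a)] moving forward along $\partial R$ from $p_1$, one meets $p_2$ before $\upsilon$; or
\item[(b)] $p_2$ is an endpoint of $\alpha_+$.
\end{enumerate}
\end{enumerate}
The \emph{distinguished meridian} $\nu$ is the slope of $\tau\cup\upsilon$.
\end{definition}

\begin{remark}
Conditions (1) and (2) are those of \cite{DR}, where (2) is expressed by calling $\Delta$ a source sector. If $S$ is disconnected, we apply their exclusion of product disks to the component that matters. We omit their requirement that $S\cap R_+$ and $S\cap R_-$ intersect efficiently. Condition (3a) says that $\sigma$ and $\tau$ have the same sign relative to $\nu$. This is the assertion made after \cite[Definition 5.9]{DR}, and the local models of that paper assume it. Condition (3b) is an additional case.
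\end{remark}

All that we need from a double diamond is the following configuration.

\begin{definition}\label{def:opposed}
A transverse rectangle $V$ for $\F$ is \emph{opposed, with slope $\nu$}, if the following hold for one of the two orientations of $\partial\F$.
\begin{enumerate}
\item[(i)] Two closed transversals of slope $\nu$, disjoint from $V$, cut $\partial M$ into annuli $A_0\supset v_0$ and $A_1\supset v_1$. In each annulus, every leaf runs from one boundary circle to the other.
\item[(ii)] There are heights $s_0\neq s_1$ and $t$, with $0<s_i<t$, such that the leaf of $A_0$ leaving $v_0(t)$ next meets $V$ at $v_0(s_0)$, and the leaf of $A_1$ leaving $v_1(s_1)$ next meets $V$ at $v_1(t)$.
\end{enumerate}
\end{definition}

Thus leaves return to $v_0$ lower down, and to $v_1$ higher up.

\begin{theorem}\label{thm:rectangle}
If $S$ is double-diamond taut, with distinguished meridian $\nu$, then $M$ has a foliation with no barrier and with an opposed rectangle of slope $\nu$.
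\end{theorem}

\begin{proof}
\emph{Step 1: simplifying $S$.}
Discard every component of $S$ except the one containing $\tau$. The decomposition is still taut, by Lemma~\ref{lem:gabai}. Let $P$ be the surface $R_+\sqcup R_-$ cut along $\partial S$.

Suppose some component $W$ of $P$ is bounded entirely by fronts of circles of $S\cap R_\pm$. Replace $S$ by $S\cup W$, pushing $W$ into the interior of $N$. The new sutured manifold decomposes along the annuli $\partial W\times I$ into $N'$ and the product $W\times I$, so it is taut by Lemma~\ref{lem:gabai}. The new surface is connected and has the same boundary arcs as before. It is not a disk, since it contains a circle that is essential in $N$. It has fewer boundary circles, so after finitely many such moves there is no such $W$.

Finally, slide $\alpha_+$ across $\Delta$, so that $\alpha_+$ and $\alpha_-$ become the same arc $\alpha$ of $R$. One endpoint of $\alpha$ is $p_1$, and the other, $p_0$, is the collapsed arc $\upsilon$. Now $\tau$ closes up to a curve of slope $\nu$. The oriented circle $\partial R$ crosses $\alpha_-$ from front to back at $p_0$, and from back to front at $p_1$.

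\smallskip
\emph{Step 2: the foliation.}
Foliate $N'$ by Theorem~\ref{thm:gabai}. Insert a foliated $I$-bundle $S\times I$ between the two copies of $S$. This gives a foliated copy of $N$ in which $R_+$ and $R_-$ have become staircases. The \emph{treads} are the components of $P$, and lie in leaves. Over each component $b$ of $S\cap R_\pm$ is a \emph{riser}, transverse to the leaves. It begins at the tread in front of $b$, where it makes a re-entrant corner. It consists of $b\times I$ followed by the part of $\gamma'$ created along $b$, and it ends at the tread behind $b$.

We fill in the stairs with foliated $I$-bundles $E_1,E_2,\dots$ over $P$, called \emph{layers}. Stack $E_1$ on the treads and $E_{n+1}$ on $E_n$. For each $b$, glue the side of $E_1$ over the front of $b$ to the riser. Glue the side of $E_{n+1}$ over the front of $b$ to the side of $E_n$ over the back of $b$.

If $b$ is an arc, the sides being glued are rectangles foliated as products, so they match. If $b$ is a circle, their holonomies must agree. By Step~1, every component of $P$ has a boundary circle that is not the front of a circle $b$. So (B1) lets us choose $E_1,E_2,\dots$ in turn to make them agree.

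Crossing $b$ changes the index of a layer by one. We may therefore add a copy of $R_\pm$ as a limit leaf of the layers, and obtain a foliation of $N$ tangent to $R_\pm$. Join $R_+$ to $R_-$ by a foliated $I$-bundle over $R$, called the \emph{core}. The result is a foliation $\F$ of $M$. The bundle $S\times I$ and the core are arbitrary so far; we take them to be products except where Step~3 says otherwise.

We claim that $\F$ has no barrier. Every leaf that meets the core or $S\times I$ meets $\partial M$, so these two sets lie on the same side of any barrier. A leaf that meets a layer can be followed along a path in $R_\pm$ until it reaches $\partial M$ or a riser. Hence every closed leaf meets $N'$. It then meets either a closed transversal or a transversal from $R_-(\gamma')$ to $R_+(\gamma')$. The latter can be prolonged along fibers of the layers until each of its ends lies in $S\times I$ or in the core. Neither kind of transversal can cross a barrier, which proves the claim.

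\smallskip
\emph{Step 3: the rectangle.}
For an arc $b$ of $S\cap R_\pm$, the \emph{wall} over $b$ is the union of the sides of all the layers over the front of $b$, together with the limit arc $b\subset R_\pm$. It is a transverse rectangle. Its part farthest from the core is $b\times I$, and $S\times I$ is attached to the back of the wall there.

Let $V$ be the union of the wall over $\alpha_+$, the part of the core over $\alpha$, and the wall over $\alpha_-$. This is a transverse rectangle with $\alpha_+\times I$ at the bottom and $\alpha_-\times I$ at the top. Let $v_i$ be its side over $p_i$.

Orient $\partial\F$ to agree with $\partial R$ in the core. By the last sentence of Step~1, leaves depart from the top of $v_0$ along the band $\tau\times I$, and arrive at the top of $v_1$ along the band $\sigma\times I$. Let $t$ be a height interior to $\alpha_-\times I$. The leaf leaving $v_0(t)$ next meets $V$ at $v_0(s_0)$, where $s_0$ is interior to $\alpha_+\times I$. We now trace the leaf through $v_1(t)$ backward.

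Suppose (3b) holds. This leaf comes along $\sigma\times I$ from a point $v_1(s_1)$ of $\alpha_+\times I$. The loop $\sigma*\alpha_-*\tau*\alpha_+$ is a boundary circle of $S$, and $S$ is not a disk. By (B2), we may choose $S\times I$ and $t$ so that the holonomy of this loop moves $t$. Then $s_1\neq s_0$.

Suppose (3a) holds. Let $\beta$ be the arc of $S\cap R_+$ with endpoint $p_2$; it is disjoint from $\alpha$. Let $V'$ be the transverse rectangle formed by the wall over $\beta$ and a lower portion of the core over $\beta$. Traced backward along $\sigma\times I$, our leaf reaches $V'$ over $p_2$. Shear along $V'$ so that it continues from a point $c$ interior to the core. This creates no barrier and does not affect $V$.

The leaf now runs backward, inside the core, over the arc of $\partial R$ from $p_2$ to $p_1$. By (3a), this arc avoids $p_0$. If it also avoids the other endpoint $p_3$ of $\beta$, the leaf reaches $v_1$ without meeting $V'$ again.

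Otherwise, consider the loop that runs backward along $\partial R$ from $p_2$ to $p_3$ and returns along $\beta$. It is essential in $R$, because $\beta$ is. By (B2), choose the core and $c$ so that the holonomy of this loop moves $c$ upward, and put the top of $V'$ between $c$ and its image. Then the leaf passes above $V'$ at $p_3$, and again reaches $v_1$.

In both situations it does so at a height $s_1$ in the core, so $s_0<s_1<t$.

It remains to find the annuli. Let $A_0$ be a thin annular neighborhood of $v_0\cup(\tau\times I)$, disjoint from $v_1$ and from the leaf arc joining $v_1(s_1)$ to $v_1(t)$. Each of its boundary circles has slope $\nu$ and follows a transversal and a leaf arc, so it can be tilted to be a transversal. Let $A_1$ be the complementary annulus.

If some leaf failed to cross $A_i$, the Poincar\'e--Bendixson theorem would give a circle leaf of slope $\nu$. This is impossible, because the top leaf of the core has boundary a circle leaf parallel to $\partial R$. Thus $V$ is opposed, with slope $\nu$.
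\end{proof}

We next describe the boundary foliation that a shear along $V$ will produce.

\begin{definition}
An oriented foliation of a torus is \emph{standard} if it has exactly four circle leaves, $C_1,\dots,C_4$ in cyclic order, where $C_1$ and $C_3$ attract on both sides, $C_2$ and $C_4$ repel on both sides, and $[C_1]=[C_2]=-[C_3]=-[C_4]$ in homology.
\end{definition}

\begin{lemma}\label{lem:collar}
Let $\mathcal T$ be a standard foliation of $T^2$ whose circle leaves have slope $\nu$. For each slope other than $\nu$, there is a co-oriented foliation of $T^2\times I$, transverse to the boundary, that restricts to $\mathcal T$ on $T^2\times\{0\}$ and to a linear foliation of that slope on $T^2\times\{1\}$. Each of its leaves meets the boundary.
\end{lemma}

\begin{proof}
The circle leaves cut a standard foliation into two spiral annuli and two Reeb annuli, with prescribed order and orientations. By the classification of foliated annuli \cite[Chapter I]{HH}, any two standard foliations are therefore homeomorphic. So it suffices to treat one of them.

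Take coordinates $x,y\in\mathbb R/2\pi\mathbb Z$ and $z\in I$, and let $\mathcal T$ be directed by
$$\left(\cos^2x-\tfrac14\right)\partial_x+\sin x\,\partial_y .$$
This foliation is standard, with circle leaves at $x=\pi/3,\,2\pi/3,\,4\pi/3,\,5\pi/3$. Put
$$u=\tfrac12+z-\cos x,\qquad w=\tfrac12+z+\cos x,\qquad u^+=\max(u,0).$$
The sets $\{u=0\}$ and $\{w=0\}$ are disjoint annuli with boundary in $\{z=0\}$. Let $\rho(x)$ be a smooth function supported in $|x|<\pi/3$ with integral $2\pi$. For $r\in\mathbb R$, define
\begin{equation}\label{eq:omega}
\omega_r=uw\,dy+w\,du-u\,dw-r\,u^+w\,\rho(x)\,dx .
\end{equation}

This form vanishes nowhere. Off the two annuli, $\omega_r/uw$ is closed: it equals $dy+d\log|u/w|-r\rho\,dx$ where $u>0$, and $dy+d\log|u/w|$ where $u<0$. Let $\theta$ be a local primitive of $\rho$. Near $\{u=0\}$, a continuous first integral is given by $(u/w)e^{y-r\theta}$ for $u\geq0$ and by $(u/w)e^{y}$ for $u\leq0$. Near $\{w=0\}$, a first integral is $(w/u)e^{r\theta-y}$. These functions are strictly monotone in $z$, so $\omega_r$ defines a co-oriented foliation.

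On $\{z=0\}$ we have $u^+\rho=0$, and $\omega_r$ restricts to $(\frac14-\cos^2x)\,dy+\sin x\,dx$. This defines $\mathcal T$, whatever the value of $r$. On $\{z=1\}$ we have $u,w>0$, and $\omega_r/uw$ restricts to $dy-r\,dx+df$ for a periodic function $f(x)$. This defines a linear foliation of slope $r$ in the coordinates $(x,y+f(x))$. As $r$ varies, we obtain every slope except that of the $y$-circles.

Finally, the two annuli are leaves, and they meet $\{z=0\}$. In each of the three complementary regions, the foliation is transverse to the $y$-circles and invariant under their rotation. So every leaf there meets every $y$-circle of the region, including those on the boundary.
\end{proof}

\begin{theorem}\label{thm:shear}
Suppose $M$ has a foliation $\F$ with no barrier and with an opposed rectangle of slope $\nu$. Then every slope other than $\nu$ is strongly realized by a co-oriented taut foliation of $M$.
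\end{theorem}

\begin{proof}
\emph{Step 1: return maps.}
Identify $A_i$ with $I\times\mathbb R/\mathbb Z$, foliated by the arcs $I\times\{y\}$, with $y$ increasing in the direction of the co-orientation. Let $g_i(s)$ be the height at which $v_i$ has gone once more around $\mathbb R/\mathbb Z$ than at height $s$. Then $g_i$ is an increasing homeomorphism from an initial subinterval of $I$ to a terminal one.

Since $v_i$ is embedded, the order of $v_i(s)$ and $v_i(g_i(s))$ along their common leaf does not depend on $s$. So Definition~\ref{def:opposed}(ii) gives $g_0(s_0)=g_1(s_1)=t$, and shows that the first return maps to $v_0$ and $v_1$, within $A_0$ and $A_1$, are $g_0^{-1}$ and $g_1$.

At the smaller of $s_0$ and $s_1$, both $g_i$ are defined and they differ. Shrink $V$ so that its top is at height $t$ and its bottom is just below this smaller height, and rescale. We then have
$$g_i\colon[0,s_i]\to[g_i(0),1],\qquad 0<s_i<1,\qquad s_0\neq s_1,\qquad g_0(0)\neq g_1(0).$$

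\smallskip
\emph{Step 2: the shear.}
We want $h\in\mathrm{Homeo}_+(I)$ whose graph crosses the graph of each $g_i$ exactly twice, at four distinct points in all. The graph of $g_i$ runs from the left side of the unit square to the top, so we take the graph of $h$ close to these two sides. Explicitly, for small $\varepsilon>0$ let $h(\varepsilon)=1-\varepsilon$ and
\begin{align*}
h(s)&=Ks+\textstyle\sum_i\big(g_i(s)-g_i(0)\big) &&\text{for } 0\leq s\leq\varepsilon,\\
1-h^{-1}(s)&=K'(1-s)+\textstyle\sum_i\big(s_i-g_i^{-1}(s)\big) &&\text{for } 1-\varepsilon\leq s\leq1 .
\end{align*}
The constants $K$ and $K'$ are determined by $h(\varepsilon)=1-\varepsilon$, and are positive when $\varepsilon$ is small.

The function $h-g_i$ increases strictly from negative to positive values on $[0,\varepsilon]$, and so does $h^{-1}-g_i^{-1}$ on $[1-\varepsilon,1]$. Hence $h-g_i$ has exactly two zeros, and changes sign at each. The crossings lie near the four distinct points $(0,g_i(0))$ and $(s_i,1)$, so the four zeros are distinct.

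Name the faces of $V$ so that $\partial\F$ crosses $v_0$ from $V^-$ to $V^+$. The leaves of $\F$ are orientable, so $\partial\F$ crosses $v_1$ from $V^+$ to $V^-$. Let $\F_h$ be the result of shearing along $V$ by $h$.

\smallskip
\emph{Step 3: $\partial\F_h$ is standard.}
Measure heights on $V^-$. The return maps to $v_0$ and $v_1$ are now $g_0^{-1}h$ and $h^{-1}g_1$. These maps are increasing, so their only periodic points are their fixed points, the zeros of $h-g_0$ and of $h-g_1$. Thus each $A_i$ contains exactly two circle leaves. They have slope $\nu$ and prevent any leaf from crossing $A_i$, so $\partial\F_h$ has no other circle leaves.

Since $h-g_i$ changes sign at each zero, each circle leaf attracts on both sides or repels on both sides. In each annulus, the circle nearer the side where leaves enter attracts, and the other repels.

A circle leaf in $A_0$ is homotopic to an old leaf arc followed by the segment of $v_0$ from $s$ up to $g_0(s)$. A circle leaf in $A_1$ is homotopic to an old leaf arc followed by the segment of $v_1$ from $g_1(s)$ down to $s$. So the two pairs are oppositely oriented, and $\partial\F_h$ is standard.

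\smallskip
\emph{Step 4: the collar.}
Given a slope other than $\nu$, attach the collar of Lemma~\ref{lem:collar} along $T=\partial M$, with its co-orientation chosen to match that of $\F_h$. We obtain a co-oriented foliation of $M\cup(T\times I)\cong M$ that strongly realizes this slope. By Lemma~\ref{lem:taut}, it is enough to show that it has no barrier.

Suppose a circle leaf of $\partial\F_h$ meets $v_i$ at height $s$. The horizontal arc of $V^-$ at height $s$ joins it, within a leaf of $\F_h$, to $v_{1-i}(s)$. This point is not on a circle leaf, because the four zeros are distinct. So every leaf that meets $T$ contains a noncompact leaf of $\partial\F_h$, and is itself noncompact.

Every leaf of the collar meets $T$ or the new boundary. Hence every closed leaf lies in the interior of the original $M$, and a barrier would be a barrier for $\F_h$. But $\F_h$, like $\F$, has none.
\end{proof}

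\begin{cor}\label{cor:main}
Suppose that $S$ is a double-diamond taut decomposing surface for $(M|_R,\partial M|_{\partial R})$, with distinguished meridian $\nu$. Then every slope other than $\nu$ is strongly realized by a co-oriented taut foliation of $M$. If $M$ is the exterior of a knot $\kappa$ in an L-space, then $\kappa$ is persistently foliar.
\end{cor}

\begin{proof}
The first statement follows from Theorems \ref{thm:rectangle} and \ref{thm:shear}. An L-space has no co-oriented taut foliation \cite{OS,Bowden,KR}, so the meridian of $\kappa$ is not strongly realized by one. It must therefore be $\nu$.
\end{proof}

\begin{remark}\label{rem:trefoil}
Condition (3) cannot be omitted. Let $M$ be the exterior of a trefoil and $R$ its fiber, so that $N=R\times I$. The monodromy cyclically permutes three disjoint, non-parallel essential arcs, up to isotopy. Choose two of them, $e$ and $e'$, such that $e'\times\{1\}$ is glued to an arc isotopic to $e\times\{0\}$.

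Removing thin strips about $e$ and $e'$ from $R$ leaves an octagon. Take a function from the octagon to $I$ that equals $0$ exactly on the two sides parallel to $e$, equals $1$ exactly on the two sides parallel to $e'$, and is monotone on the other four sides. Let $S$ be its graph, co-oriented upward. This is a disk with four transition arcs. The vertical segments show that $(N',\gamma')$ is a product, so (1) holds.

The four arcs of $S\cap R_\pm$ are parallel in $R$. Isotope $S$ so that the pair in $R_+$ lies to one side of the pair in $R_-$. In each pair the fronts face each other across the thin strip. So the rectangle $\Delta$ between the two pairs lies behind both arcs that bound it. These arcs are consecutive on $\partial S$. Since $\Delta$ is behind both, $\partial S$ traverses them in opposite directions, and the transition arc between them joins the ends of a side of $\Delta$. Thus (2) holds.

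The four arcs are disjoint, and every sector of the branched surface formed by $R$ and $S$ meets $\partial M$. So all the hypotheses listed in \cite[Definition 5.8 and Corollary 5.11]{DR} are satisfied. But infinitely many fillings of $M$ are lens spaces \cite{Moser}, and these have no taut foliation.
\end{remark}

\section{Application to Murasugi sums}\label{sec:sum}

In view of Remark~\ref{rem:trefoil}, we confirm that the application in \cite{DR} is unaffected. Recall that a \emph{plumbing} is a Murasugi sum along a square.

\begin{cor}[{\cite[Corollary 6.3]{DR}}]\label{cor:plumb}
A knot in $S^3$ is persistently foliar if it has a minimal genus Seifert surface obtained by plumbing on an unknotted annulus with $2m\geq4$ half-twists.
\end{cor}

\begin{proof}
Let $S$ be the disk spanning the twisted annulus. As observed in \cite[Section 6]{DR}, it satisfies (1) and (2) for a suitable co-orientation. Its boundary has one transition arc at each half-twist. The other $2m$ arcs lie alternately in $R_+$ and $R_-$. One of them crosses the plumbing square, and the rest are parallel cocores of the band.

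Each transition arc, closed up along the edge of the band, is a meridian of the knot. The half-twists all have the same handedness, so all the transition arcs have the same sign relative to this meridian. Thus (3a) holds, and Corollary~\ref{cor:main} applies.
\end{proof}

\end{document}
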